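\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[A short proof for trace field degrees]{Trace field degrees of Abelian
differentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Lanneau and Liechti: in genus~$g$, each
connected component of each stratum of Abelian differentials carries
Thurston--Veech pseudo-Anosov maps with stretch factors of all even degrees up
to~$2g$. One argument covers all components, and their classification is not used.
\end{abstract}
\maketitle

\section{Introduction}

A pseudo-Anosov map of a closed oriented surface~$S$ of genus~$g$ expands one
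measured foliation and contracts a transverse one by the same number~$\lambda>1$,
its stretch factor. When the foliations are orientable, the map is affine for an
Abelian differential on~$S$. Prescribing the orders of the zeros of the differential
defines a stratum of the moduli space, and a stratum may be
disconnected~\cite{KZ}. This note is about the arithmetic of~$\lambda$ when a
connected component of a stratum is fixed. In genus one, pseudo-Anosov should be
read as Anosov.

\subsection*{Algebraic degrees of stretch factors}
For orientable foliations, $\lambda$ is an algebraic integer of degree at
most~$2g$~\cite{Th}, and the \emph{trace field}~$\Q(\lambda+\lambda^{-1})$ has degree
at most~$g$. Strenner~\cite{Strenner} determined the degrees that occur in a given
genus. Hamenst\"adt~\cite{Ham} showed that in any component of a stratum, a typical
periodic Teichm\"uller geodesic has a trace field of degree~$g$. Lanneau and
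Liechti~\cite{LL} realised all trace field degrees and all even stretch factor degrees
in each component, using only products of two multitwists.

\subsection*{Thurston--Veech's construction}
Let~$\alpha=\alpha_1\cup\dots\cup\alpha_n$ and~$\beta=\beta_1\cup\dots\cup\beta_m$ be
a filling pair of multicurves. To vectors~$a$ and~$b$ of positive integers we
associate the multitwists
\[
T_\alpha^a=T_{\alpha_1}^{a_1}\cdots T_{\alpha_n}^{a_n},\qquad
T_\beta^b=T_{\beta_1}^{b_1}\cdots T_{\beta_m}^{b_m}.
\]
Thurston~\cite{Th} and Veech~\cite[\S 9]{Veech} found a flat structure for which both
are affine; we recall it in Lemma~\ref{lem:TV}. The exponents are only a convenience.
If we replace~$\alpha_i$ and~$\beta_j$ by~$a_i$ and~$b_j$ parallel copies, then
$T_\alpha^a\circ T_\beta^b$ takes the form~$T_\alpha\circ T_\beta$ used in~\cite{LL}.

\subsection*{Main results}
We give a new proof of Theorems~1 and~2 of~\cite{LL}, which we state together.

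\begin{thm}[Lanneau--Liechti]
\label{thm:main}
Let~$\mathcal C$ be a connected component of a stratum of Abelian differentials in
genus~$g$, and let~$1\le d\le g$. Some surface in~$\mathcal C$ admits two affine
multitwists whose product is pseudo-Anosov, with stretch factor of degree~$2d$ and
trace field of degree~$d$.
\end{thm}

The proof in~\cite{LL} follows the Kontsevich--Zorich classification. It builds several
explicit families of surfaces, locates them by means of spin parity and
hyperellipticity, and studies the characteristic polynomial of each family. A
nonsplitting criterion based on signatures then leads from the trace field to the
stretch factor. The sequel~\cite{LL2} contains more flexible irreducibility and
nonsplitting criteria, which are applied to the Torelli group.

Our proof needs no explicit family and no nonsplitting criterion. Its geometric
content is the following statement; the terms are explained just below.

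\begin{thm}
\label{thm:rank}
For~$\mathcal C$ and~$d$ as in Theorem~\ref{thm:main}, there is a square-tiled surface
in~$\mathcal C$ with~$d$ rows and~$g$ columns whose intersection matrix has rank~$d$.
\end{thm}

On such a surface almost every choice of exponents works. This also refines the
result on congruence subgroups in~\cite[Corollary~4]{LL}.

\begin{cor}
\label{cor:level}
Given an integer~$p>1$, the two multitwists in Theorem~\ref{thm:main} can be chosen to
act trivially on~$H_1(S;\Z/p)$.
\end{cor}

Our examples are less explicit than those of~\cite{LL}, and we do not address the
question on odd degrees raised there.

\subsection*{Square-tiled surfaces}
A \emph{square tiling}~$M$ of~$S$ presents~$S$ as a union of unit squares with sides
glued by translations. All corners of squares are called \emph{vertices}, whether or
not they are zeros of the differential. The squares line up into horizontal annuli of
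height one, the \emph{rows}, and into vertical annuli of width one, the
\emph{columns}. We orient the core curves~$\alpha_i$ of the rows to the right and the
core curves~$\beta_j$ of the columns upwards. All their crossings are positive, so the
\emph{intersection matrix}~$X$ satisfies
\[
X_{ij}=|\alpha_i\cap\beta_j|=\langle\alpha_i,\beta_j\rangle,
\]
where~$\langle\cdot,\cdot\rangle$ is the intersection form on~$H_1(S;\Q)$. Every
component of a stratum contains a square-tiled surface: take a point with rational
period coordinates and rescale it.

Parts of Theorem~\ref{thm:rank} have well-known precursors. Each component contains
surfaces with a single horizontal cylinder~\cite{KZ,Zorich}, and surfaces whose
horizontal cylinders span a Lagrangian subspace of homology~\cite{Forni}. The idea of
creating new cylinders while keeping the old ones appears in~\cite{Wright}. We prove
what we need directly, so none of these results is used.

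\subsection*{Outline of the proof of the main results}
There are three steps.
\smallskip

\emph{Step 1) reduce to the rank.} We treat all the exponents~$a_i,b_j$ as variables.
The stretch factor is then a root of a polynomial that has degree one in each of them,
and this makes irreducibility easy to see. If~$X$ has~$d$ independent rows, Hilbert's
irreducibility theorem yields degree~$2d$, see~\S\ref{sec:criterion}. That the degree
should be governed by a rank is Strenner's insight for Penner's
construction~\cite{Strenner}. Applying Hilbert's theorem to the number of parallel
copies of a curve is an idea from~\cite{LL}.
\smallskip

\emph{Step 2) change the rows.} Keeping the columns of a square-tiled surface, we can
replace its rows by any multicurve that moves to the right and meets all vertical
edges. This preserves the component, see~\S\ref{sec:construct}.
\smallskip

\emph{Step 3) add one row at a time.} We start with a single row and add homologically
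independent rows until there are~$d$ of them. Doing this in each of the two directions
proves Theorem~\ref{thm:rank}, see~\S\ref{sec:transversals} and~\S\ref{sec:main}.

\section{An irreducibility criterion}
\label{sec:criterion}

In this section, $M$ is a square-tiled surface with~$n$ rows, $m$ columns and
intersection matrix~$X$. We write~$A=\mathrm{diag}(a_1,\dots,a_n)$
and~$B=\mathrm{diag}(b_1,\dots,b_m)$. Since~$S$ is connected, so is the bipartite graph
that joins row~$i$ to column~$j$ whenever~$X_{ij}\ne0$. For positive integers~$a_i,b_j$,
the nonnegative matrix~$AXBX^\top$ is therefore irreducible. Let~$\nu$ be its
Perron--Frobenius eigenvalue.

\begin{lem}[Thurston, Veech]
\label{lem:TV}
The multitwists~$T_\alpha^a$ and~$T_\beta^b$ are affine on a surface in the same
component as~$M$. If~$\nu>4$, then~$T_\alpha^a\circ T_\beta^b$ is pseudo-Anosov and its
stretch factor satisfies~$(\lambda+1)^2=\nu\lambda$.
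\end{lem}

\begin{proof}
Let~$h$ be a positive eigenvector for~$\nu$ and put~$w=BX^\top h$. Deform the squares
continuously into rectangles, so that row~$i$ gets height~$h_i$ and column~$j$ gets
width~$w_j$. No cone angle changes, so we stay in the component of~$M$. Now row~$i$ has
circumference~$(Xw)_i=\nu h_i/a_i$, and column~$j$ has
circumference~$(X^\top h)_j=w_j/b_j$. Hence~$T_\alpha^a$ and~$T_\beta^b$ are represented
by affine maps with derivatives
$\left(\begin{smallmatrix}1&\nu\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$.
The product of these matrices has trace~$2-\nu$. For~$\nu>4$ it is hyperbolic, so the
product of the multitwists is pseudo-Anosov with~$\lambda+\lambda^{-1}=\nu-2$.
\end{proof}

It follows that~$\lambda$ is a root of
\[
F(t,a,b)=\det\bigl((t+1)^2I_n-t\,AXBX^\top\bigr),
\]
which is monic of degree~$2n$ in~$t$. The next proof adapts the classical argument for
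the irreducibility of the generic determinant.

\begin{lem}
\label{lem:irred}
If~$X$ has rank~$n$, then~$F$ is irreducible
in~$\Q[t,a_1,\dots,a_n,b_1,\dots,b_m]$.
\end{lem}

\begin{proof}
In~$AXBX^\top$, each of the variables~$a_i,b_j$ appears linearly, as the coefficient of
a matrix of rank at most one. So~$F$ has degree at most one in each of them. Given a
factorisation~$F=GH$, none of these variables can thus occur in both~$G$ and~$H$.

Suppose that~$X_{ij}\ne0$. Setting all variables except~$t,a_i,b_j$ to zero turns~$F$
into
\[
(t+1)^{2n}-t(t+1)^{2n-2}X_{ij}^2\,a_ib_j .
\]
This is not of the form~$(g_0+g_1a_i)(h_0+h_1b_j)$ with~$g_0,g_1,h_0,h_1\in\Q[t]$.
Indeed, $g_0h_0$ and~$g_1h_1$ would be nonzero, and then so would be the
coefficient~$g_1h_0$ of~$a_i$. Hence~$a_i$ and~$b_j$ occur in the same factor. As the
bipartite graph is connected, all the~$a_i$ and~$b_j$ occur in one factor, say~$G$.

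Thus~$H\in\Q[t]$, and~$H$ divides~$F(t,0,0)=(t+1)^{2n}$. On the other hand, at~$t=-1$
and~$A=I_n$, $B=I_m$, the value of~$F$ is~$\det(XX^\top)\ne0$. So~$H(-1)\ne0$, and~$H$
is constant.
\end{proof}

A subset of~$\Z_{>0}^r$ has \emph{density one} if the proportion of~$\{1,\dots,N\}^r$
that it contains tends to one as~$N\to\infty$. We use Hilbert's irreducibility theorem
in the following form, see~\cite{Cohen} or~\cite[\S\S3.3--3.4]{Serre}: if
$P\in\Q[t,x_1,\dots,x_r]$ is irreducible and has positive degree in~$t$, then
$P(t,x)$ is irreducible in~$\Q[t]$ for all~$x$ in a subset of~$\Z_{>0}^r$ of density one.

\begin{thm}
\label{thm:criterion}
Assume that~$X$ has rank~$n$. For all~$(a,b)$ in a subset of~$\Z_{>0}^{n+m}$ of density
one, $T_\alpha^a\circ T_\beta^b$ is pseudo-Anosov, with stretch factor of degree~$2n$
and trace field of degree~$n$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:irred} and Hilbert's theorem, the pairs~$(a,b)$ for which~$a_1\ge5$
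and~$F(t,a,b)$ is irreducible in~$\Q[t]$ form a set of density one. Take such a pair.
The eigenvalue~$\nu$ is at least the first diagonal entry of~$AXBX^\top$,
so~$\nu\ge a_1>4$ and Lemma~\ref{lem:TV} applies. Then~$F(t,a,b)$ is the minimal
polynomial of~$\lambda$, which therefore has degree~$2n$. The trace field is~$\Q(\nu)$.
Its degree is at most~$n$ because~$\nu$ is an eigenvalue of an integer~$n\times n$
matrix, and at least~$n$ because~$\lambda$ has degree at most two over it.
\end{proof}

\section{Connected components of strata}
\label{sec:cc}

It remains to prove Theorem~\ref{thm:rank}. A \emph{transversal} of a square
tiling~$M$ is an oriented, piecewise linear, simple closed curve that avoids the
vertices and along which the horizontal coordinate is strictly increasing. The core
curves of the rows are examples. We use the same letter for a curve and its class
in~$H_1(S;\Q)$, and~$\perp$ refers to the intersection form.

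\subsection{Constructing a surface}
\label{sec:construct}
The following lemma is our only means of producing new surfaces.

\begin{lem}
\label{lem:retile}
Let~$\gamma$ be a union of disjoint transversals of~$M$ that meets every vertical edge.
Then~$S$ has a square tiling~$M'$, in the same component as~$M$, which has the same
columns as~$M$ and whose rows have the components of~$\gamma$ as core curves.
\end{lem}

\begin{proof}
Subdivide the vertical edges of~$M$ by putting a new vertex between any two consecutive
points of~$\gamma$ on the same edge. Each of the resulting edges meets~$\gamma$ exactly
once.

View a column as a closed annulus. The multicurve~$\gamma$ crosses it in disjoint arcs
that run from the left boundary to the right boundary. These arcs cut the column into
quadrilaterals, each with exactly one vertex on its left side and one on its right
side. Join these two vertices by an arc inside the quadrilateral. The new arcs divide
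the column into tiles. Each tile has one edge on its left, one edge on its right, and
one arc of~$\gamma$ running between them. Declaring all tiles to be unit squares
defines a square tiling~$M'$ with the required rows and columns.

Both~$M$ and~$M'$ consist of vertical cylinders of width one, glued in the same pattern
along the vertical edges of~$M$. In each cylinder, choose a vertex of~$M$ on either
boundary circle. Cutting along straight segments between the chosen vertices
presents~$M$ and~$M'$ as unions of parallelograms of width one with the same gluing
pattern. Only the positive lengths of the vertical edges and the slopes of the cuts
differ. Interpolating these numbers linearly gives a path of translation surfaces
from~$M$ to~$M'$. Along this path, the cone angle at a vertex is~$\pi$ times the number
of ends of vertical edges at that vertex, which is constant. So the path stays in the
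stratum.
\end{proof}

\subsection{Finding transversals}
\label{sec:transversals}
We need one transversal to start with, and a supply of further ones to add. For the
first, recall a classical fact~\cite{ZK}, \cite[\S1]{MT}. On a translation surface with
a nonempty finite set of marked points containing the zeros, if no segment in a given
direction joins two marked points (possibly equal), then every infinite trajectory in
that direction is dense.

\begin{lem}
\label{lem:one}
Every square tiling has a transversal that meets all vertical edges.
\end{lem}

\begin{proof}
A segment between vertices has integer holonomy, so it cannot have irrational slope.
Hence there is a dense trajectory of irrational slope that avoids the vertices. A long
enough piece of it crosses the interior of every vertical edge, and this remains true
after a small change of the slope and of the starting point. Choose the new slope to be
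rational, and the new starting point so that its trajectory avoids the vertices. As~$M$
is a finite branched cover of the square torus, this trajectory closes up. Oriented to
the right, it is the desired transversal.
\end{proof}

\begin{lem}
\label{lem:span}
Let~$\alpha$ be the union of the core curves of the rows of~$M$, and
let~$V\subset H_1(S;\Q)$ be their span. The transversals disjoint from~$\alpha$
span~$V^\perp$.
\end{lem}

\begin{proof}
In every square~$[0,1]^2$, draw the two broken lines
\[
(0,\tfrac14)\to(\tfrac12,0)\to(1,\tfrac14),\qquad
(0,\tfrac34)\to(\tfrac12,1)\to(1,\tfrac34),
\]
as in Figure~\ref{fig:graph}. They form a directed graph~$\Gamma\subset S\setminus\alpha$
in which every node has as many incoming as outgoing edges. Each embedded directed
cycle of~$\Gamma$ is a transversal disjoint from~$\alpha$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.4]
\foreach \x in {0,1,2,3}{
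\foreach \y in {0,1}{
\begin{scope}[shift={(\x,\y)}]
\draw[gray] (0,0) rectangle (1,1);
\draw[dashed] (0,0.5)--(1,0.5);
\draw[very thick] (0,0.25)--(0.5,0)--(1,0.25);
\draw[very thick] (0,0.75)--(0.5,1)--(1,0.75);
\end{scope}}}
\end{tikzpicture}
\caption{The graph~$\Gamma$ (thick) and the multicurve~$\alpha$ (dashed). All edges
of~$\Gamma$ point to the right.}
\label{fig:graph}
\end{figure}

These cycles span~$H_1(\Gamma;\Q)$. Indeed, the sum~$\sigma$ of all edges is a cycle, so
any integral cycle~$z=(z+N\sigma)-N\sigma$ is, for large~$N$, a difference of two cycles
with nonnegative coefficients. A nonzero cycle with nonnegative coefficients contains an
embedded directed cycle in its support, so by induction it is a sum of such cycles.

The complement of~$\Gamma$ consists of a disc around each vertex of~$M$ and an annulus
around each~$\alpha_i$. Hence every loop in~$S\setminus\alpha$ is homotopic to a loop
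in~$\Gamma$. Finally, the image of~$H_1(S\setminus\alpha;\Q)$ in~$H_1(S;\Q)$
is~$V^\perp$. This is the exact sequence of the pair~$(S,S\setminus\alpha)$, in which the
map to~$H_1(S,S\setminus\alpha;\Q)\cong\Q^n$ records the intersection numbers with the
curves~$\alpha_1,\dots,\alpha_n$.
\end{proof}

\subsection{Main results for connected components}
\label{sec:main}
The core curves of the columns are pairwise disjoint. They thus lie in a Lagrangian
subspace of~$H_1(S;\Q)$, that is, a subspace~$L$ with~$L=L^\perp$. Such a subspace has
dimension~$g$.

\begin{prop}
\label{prop:rows}
Let~$M$ be a square tiling of~$S$, and let~$L$ be a Lagrangian subspace containing the
core curves of its columns. For every~$1\le d\le g$, there is a square tiling~$M_d$, in
the same component and with the same columns as~$M$, that has exactly~$d$ rows, with
core curves linearly independent modulo~$L$.
\end{prop}

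\begin{proof}
Lemmas~\ref{lem:one} and~\ref{lem:retile} give a tiling~$M_1$ with a single row. Its core
curve is not in~$L$, since~$\langle\alpha_1,\beta_1\rangle>0$ and~$\beta_1\in L$.

Suppose that~$M_d$ has been constructed for some~$d<g$. Let~$\alpha$ be the union of the
core curves of its rows, and let~$V$ be their span. Since~$\dim V=d<g=\dim L$, there is a
nonzero class~$c\in L\cap V^\perp$. As~$V\cap L=0$, we
have~$c\notin V=(V^\perp)^\perp$. By Lemma~\ref{lem:span}, some transversal~$\gamma$
of~$M_d$ is therefore disjoint from~$\alpha$ and satisfies~$\langle\gamma,c\rangle\ne0$.
But~$c$ is orthogonal to~$V+L$, so~$\gamma\notin V+L$. The multicurve~$\alpha\cup\gamma$
meets every vertical edge of~$M_d$, because~$\alpha$ does. Applying
Lemma~\ref{lem:retile} to it gives~$M_{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Apply Proposition~\ref{prop:rows} with~$d=g$ to any square-tiled surface
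in~$\mathcal C$. The result has~$g$ rows, whose core curves are disjoint and linearly
independent, and hence span a Lagrangian subspace~$L$. Rotate this surface continuously
through a quarter turn. We obtain a square-tiled surface in~$\mathcal C$ with~$g$
columns, whose core curves~$\beta_1,\dots,\beta_g$ span~$L$.

Now apply the proposition again, with this~$L$ and the given~$d$. We get a surface
in~$\mathcal C$ with the same~$g$ columns and with~$d$ rows, whose core
curves~$\alpha_1,\dots,\alpha_d$ are independent modulo~$L$. A linear relation among the
rows of~$X=(\langle\alpha_i,\beta_j\rangle)$ gives a linear combination of the~$\alpha_i$
that lies in~$L^\perp=L$, so it must be trivial. Thus~$X$ has rank~$d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:level}]
Take the surface given by Theorem~\ref{thm:rank} and apply Theorem~\ref{thm:criterion}
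with~$n=d$. For a set of exponents~$(a,b)$ of density one, $T_\alpha^a\circ T_\beta^b$ is
pseudo-Anosov with stretch factor of degree~$2d$ and trace field of degree~$d$. By
Lemma~\ref{lem:TV}, both multitwists are affine on a surface in~$\mathcal C$. This proves
the theorem.

The vectors~$(a,b)$ with all entries divisible by~$p$ have positive density, so one of
them belongs to this set. The corollary follows, since the~$p$-th power of a Dehn twist
acts trivially on~$H_1(S;\Z/p)$.
\end{proof}

\end{document}
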